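\documentclass[oneside, 11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Et}{\mathrm{Et}}
\newcommand{\qfh}{\mathrm{qfh}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rh}{\mathrm{rh}}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\cdf}{\mathrm{cdf}}
\newcommand{\cdp}{\mathrm{cdp}}
\newcommand{\ldh}{l\mathrm{dh}}
\newcommand{\proptop}{\mathrm{prop}}
\newcommand{\eh}{\mathrm{eh}}
\newcommand{\htop}{\mathrm{h}}
\newcommand{\fpsl}{\mathrm{fps}l'}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
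\DeclareMathOperator{\disc}{disc}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoUn}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Points in algebraic geometry, by commutative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gabber and Kelly identified the fibre functors of the usual sites of schemes with local schemes, showed that they detect isomorphisms, and determined the local schemes for twelve topologies. We give a short direct proof of all three statements in their original generality. The ring of a fibre functor is its value on the affine line, a conservative family comes from the maximal ideals of an infinite tensor product, and the classification is read off from equations in one variable. Deligne's theorem, pro-objects, and limits of schemes are not used.
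\end{abstract}

\maketitle

\section*{Introduction}

Zariski sheaves can be studied one local ring at a time, and \'etale sheaves one strictly henselian ring at a time. Gabber and Kelly \cite{GK15} showed that the same holds for the other topologies in common use, once the right class of rings has been found.

Throughout, $S$ is a separated noetherian scheme, $\Sch/S$ is the category of separated $S$-schemes of finite type, and $\tau$ is a topology on it. A \emph{covering} is a family which generates a covering sieve, so a family refined by a covering is a covering. A \emph{fibre functor} is a functor $\Shv_\tau(\Sch/S) \to \Set$ preserving finite limits and small colimits. An \emph{affine $S$-scheme} is an affine morphism $P \to S$, not necessarily of finite type.

\begin{defi}[{\cite[Def.\ 0.1]{GK15}}]
An $S$-scheme $P$ is \emph{$\tau$-local} if, given a $\tau$-covering $\{U_i \to X\}$ in $\Sch/S$, each $S$-morphism $P \to X$ lifts to some $U_i$. For a presheaf $F$ we put
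\[ \phi_P(F) = \varinjlim_{P \to X} F(X), \]
where the colimit runs over the $S$-morphisms from $P$ to objects of $\Sch/S$. It is filtered, because $\Sch/S$ has finite limits.
\end{defi}

Our purpose is to reprove the following two statements, which are \cite[Thm.\ 2.3]{GK15} and \cite[Thm.\ 2.6]{GK15}.

\begin{theoUn}[\ref{theo:detect} and \ref{theo:equi}]
Let $\tau$ be finer than the Zariski topology. Then $P \mapsto \phi_P$ is an anti-equivalence from $\tau$-local affine $S$-schemes to fibre functors. If every $\tau$-covering is refined by a finite $\tau$-covering, then the functors $\phi_P$ jointly detect isomorphisms of sheaves.
\end{theoUn}

\begin{theoUn}[\ref{theo:table}]
For each $\tau$ in Table~\ref{tabl:local}, the $\tau$-local affine $S$-schemes are exactly those described there.
\end{theoUn}

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
$\tau$ & $P$ is $\tau$-local if and only if it is \\ \hline
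$\cl$ & integral \\
$\cdf$ & integral and normal \\
$\fin$ & integral and a.i.c. \\ \hline
$\Zar$ & $\Spec$ of a local ring \\
$\Nis$ & $\Spec$ of a henselian local ring \\
$\Et$ & $\Spec$ of a strictly henselian local ring \\
$\qfh$ & $\Spec$ of an a.i.c.\ local domain \\
$\rh$ & $\Spec$ of a valuation ring \\
$\cdh$ & $\Spec$ of a henselian valuation ring \\
$\ldh$ & $\Spec$ of a henselian valuation ring with $l'$-closed fraction field \\
$\eh$ & $\Spec$ of a strictly henselian valuation ring \\
$\htop$ & $\Spec$ of an a.i.c.\ valuation ring \\ \hline
\end{tabular}
\end{center}
\caption{Local schemes for the topologies of Definition~\ref{defi:topologies}. Here \emph{a.i.c.} means normal with algebraically closed function field, and a field is \emph{$l'$-closed} if it has no non-trivial finite extension of degree prime to $l$.}
\label{tabl:local}
\end{table}

The proof of the first theorem in \cite{GK15} changes to a site of affine $S$-schemes, converts fibre functors into pro-objects, converts these into schemes by \cite[\S 8]{EGAIV3}, and then applies Deligne's theorem on coherent topoi \cite[VI.9.0]{SGA4}. The later account in \cite[\S 2]{Kel24} rests on the same results. For the second theorem, \cite{GK15} quotes the Zariski, rh, and h cases from Goodwillie and Lichtenbaum \cite{GL}, takes the Nisnevich and \'etale cases as known, and treats the cdf and finite cases using inverse systems of normalisations.

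We replace all of this by three direct arguments.
\begin{enumerate}
\item Deligne's proof selects a member of each covering in turn, by transfinite induction, taking care to keep two given sections distinct. We split all coverings at once with a tensor product. Any maximal ideal of the resulting ring then makes all the selections.
\item The inverse of $P \mapsto \phi_P$ is written down: it is $\phi \mapsto \Spec \phi(\AA^1_S)$.
\item The conditions in Table~\ref{tabl:local} are forced by eight explicit coverings, each having at most two members and at most one new variable (Table~\ref{tabl:tests}).
\end{enumerate}
Beyond the basic properties of schemes and of sheafification we use three textbook facts, recalled where they are needed: the local form of \'etale morphisms, the valuative criterion of properness, and the extension of coherent subsheaves.

Each of the three arguments has antecedents. The tensor product in (1) is modelled on Artin's construction of an algebraic closure \cite[V, \S 2]{Lang}. For \'etale covers, both the construction and the passage to its closed points are due to Bhatt and Scholze \cite[\S 2.2]{BS15}, and Schr\"oer \cite{Sch17} has a related construction for finite flat covers. What we observe is that the argument needs no flatness or other property of the covers, and that it can stand in for Deligne's theorem. The idea in (2) is the one behind Hakim's theorem that the Zariski topos classifies local rings \cite{Hak72}, \cite[VIII.6]{MM}; see \cite{Ble21, Hut22} for general bases. Reading coverings as axioms for rings, as in (3), is familiar from that subject, for example from the treatment of strictly henselian rings in \cite{Wra79}. The $\Zar$, $\cl$, and $\rh$ rows of Table~\ref{tabl:tests} appear in \cite[\S 2]{Kel24}, cf.\ \cite[\S 2]{GL}. Sufficiency of the conditions is proved in the usual way, as in \cite{GL} and \cite[Lem.\ 3.2]{GK15}, by lifting one point and extending the lift.

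\section{Points from maximal ideals} \label{sect:enough}

In this section we show that local schemes detect isomorphisms (Theorem~\ref{theo:detect}). We assume that $\tau$ is finer than the Zariski topology, and that every $\tau$-covering is refined by a finite one.

Fix an object $X = \Spec A$ of $\Sch/S$. Algebras and homomorphisms will be over $A$. As $A$ is noetherian, a finitely generated algebra is finitely presented, so a homomorphism from it to a filtered colimit factors through a term. Call a homomorphism $C \to D$ of finitely generated algebras a \emph{cover} if $\{\Spec D \to \Spec C\}$ is a $\tau$-covering.

\begin{lemm} \label{lemm:W}
There is an algebra $W$ such that
\begin{enumerate}
\item[(a)] $A \to C$ is a cover for every finitely generated algebra $C$ which maps to $W$, and
\item[(b)] for every cover $C \to D$, every homomorphism $C \to W$ extends to $D$.
\end{enumerate}
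\end{lemm}

\begin{proof}
Call an algebra \emph{good} if it has property (a). A cover of $A$ is good, since a family refined by a covering is a covering. A filtered colimit of good algebras is good.

Let $B$ be good, and consider a diagram $B \leftarrow C \to D$ in which $C \to D$ is a cover. Then $B \otimes_C D$ is good. Indeed, it is the filtered colimit of the algebras $C' \otimes_C D$, where $C' \subseteq B$ is finitely generated and contains the image of $C$, and $A \to C' \to C' \otimes_C D$ is a composite of covers. Let $B^+$ be the tensor product over $B$ of the algebras $B \otimes_C D$, one for each isomorphism class of such diagrams. Its finite subproducts are good by induction, so $B^+$ is good.

Hence $W = \varinjlim (A \to A^+ \to A^{++} \to \cdots)$ is good. In (b), the homomorphism $C \to W$ factors through some term $B$, and then it extends to $D \to B^+ \to W$.
\end{proof}

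Let $\m \subset W$ be a maximal ideal. Each element outside $\m$ has a multiple in $1 + \m$, so
\begin{equation} \label{equa:Wm}
W_\m = \varinjlim C[1/g], \qquad C \subseteq W \textrm{ finitely generated}, \quad g \in C \cap (1 + \m).
\end{equation}
An $X$-morphism from $\Spec W_\m$ to an $X$-scheme of finite type lands in an affine open, and therefore factors through one of these $\Spec C[1/g]$.

\begin{lemm} \label{lemm:Wlocal}
The scheme $\Spec W_\m$ is $\tau$-local.
\end{lemm}

\begin{proof}
Take an $S$-morphism $\Spec W_\m \to Y$ and a covering of $Y$. The induced morphism to $Y \times_S X$ factors through some $\Spec C[1/g]$ from \eqref{equa:Wm}. Pull the covering back to this scheme, and refine it by a finite covering by affine schemes $\Spec D_1, \dots, \Spec D_n$. Together with $\Spec C[1/(1-g)]$ these cover $\Spec C$, so
\[ C \to C[1/(1-g)] \times D_1 \times \dots \times D_n \]
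is a cover. By (b) there is a $C$-homomorphism from this product to $W$, and hence to $W_\m$. As $W_\m$ is local, it passes through one factor. This is not the first factor, because $1 - g \in \m$. The resulting map $D_i \to W_\m$ gives the required lift.
\end{proof}

\begin{theo} \label{theo:detect}
Under the assumptions of this section, a morphism of sheaves $\alpha: F \to G$ is an isomorphism if $\phi_P(\alpha)$ is bijective for every $\tau$-local affine $S$-scheme $P$.
\end{theo}

\begin{proof}
We claim that a sieve on $X \in \Sch/S$ is covering if, for all such $P$, every $S$-morphism $P \to X$ factors through a member of the sieve. This can be checked Zariski locally, so let $X = \Spec A$ and take $W$ as above. The schemes $\Spec W_\m$ are $\tau$-local, and they are affine over $S$ because $S$ is separated. So for each $\m$ the sieve contains one of the schemes $\Spec C[1/g]$ from \eqref{equa:Wm}. The elements $g$ so obtained lie in no common maximal ideal, hence finitely many of them, $g_1, \dots, g_r$, generate the unit ideal of $W$. Enlarging the subalgebras, we may assume that one $C$ serves for all the $g_j$, and that they generate its unit ideal. Then the $\Spec C[1/g_j]$ belong to the sieve and cover $\Spec C$, which covers $X$ by (a). This proves the claim.

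If $s, t \in F(X)$ have the same image in $G(X)$, then injectivity of the $\phi_P(\alpha)$ shows that the claim applies to the sieve on which $s$ and $t$ agree. So $s = t$. If $s \in G(X)$, then surjectivity of the $\phi_P(\alpha)$ shows that the claim applies to the sieve on which $s$ lifts to $F$. The local lifts are unique, so they glue.
\end{proof}

\section{Points of categories of sheaves on $\Sch/S$} \label{sect:points}

In this section we recover a fibre functor from its value on the affine line (Theorem~\ref{theo:equi}), and then determine the local schemes of specific topologies (Theorem~\ref{theo:table}).

\begin{prop} \label{prop:ring}
Suppose that $u: \Sch/S \to \Set$ preserves finite limits and sends Zariski coverings to jointly surjective families. Let $R$ be the ring $u(\AA^1_S)$ and $P = \Spec R$. There are a morphism $P \to S$ and an isomorphism $\varepsilon: u \to \hom_S(P, -)$, both functorial in $u$. If $u = \hom_S(P_0, -)$ with $P_0$ the spectrum of a ring, then $P = P_0$ and $\varepsilon$ is the identity.
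\end{prop}

\begin{proof}
An open $U \subseteq X$ gives a subset $u(U) \subseteq u(X)$, compatibly with finite intersections and preimages, and $u(X)$ is the union of the $u(U)$ with $U$ affine. For $U$ affine and $x \in u(U)$, the ring homomorphism
\[ \OO(U) = \hom_S(U, \AA^1_S) \to R, \qquad g \mapsto u(g)(x) \]
defines a morphism $\varepsilon(x): P \to U \subseteq X$. This is natural for morphisms of affine schemes. Shrinking $U$ shows that it is independent of $U$ and natural in $X$. The unique element of $u(S)$ now makes $P$ an $S$-scheme, and each $\varepsilon(x)$ is an $S$-morphism by naturality. Functoriality in $u$ and the last assertion can be read off from the formula.

It remains to see that $\varepsilon$ is bijective. Choose an affine open $V \subseteq S$ with $u(V) \neq \varnothing$. Both functors send $V$ to a point, so neither changes when $X$ is replaced by $X \times_S V$. We may therefore assume that $S$ is affine. On $\AA^1_S$ the map $\varepsilon$ is the identity of $R$. Every affine $X$ is the fibre over zero of a morphism $\AA^n_S \to \AA^m_S$, and both functors preserve finite limits, so $\varepsilon$ is bijective for affine $X$.

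In particular, the empty covering of $\varnothing$ shows that $R \neq 0$, and the covering $\{T \neq 0\}, \{T \neq 1\}$ of $\AA^1_S$ shows that $a$ or $1-a$ is a unit for each $a \in R$. So $R$ is local. Hence any $P \to X$ lands in an affine open, and $\varepsilon$ is surjective. Finally, suppose that $\varepsilon(x) = \varepsilon(x')$, where $x \in u(U)$ and $x' \in u(U')$ for affine opens $U, U' \subseteq X$. This morphism lands in the affine scheme $U \cap U'$, so it is $\varepsilon(z)$ for some $z \in u(U \cap U')$. Injectivity for $U$ and $U'$ gives $x = z = x'$.
\end{proof}

\begin{theo} \label{theo:equi}
If $\tau$ is finer than the Zariski topology, then $P \mapsto \phi_P$ is an anti-equivalence from the category of $\tau$-local affine $S$-schemes to the category of fibre functors of $\Shv_\tau(\Sch/S)$.
\end{theo}

\begin{proof}
Let $\mathcal{M}$ be the category of functors $\Sch/S \to \Set$ which preserve finite limits and send $\tau$-coverings to jointly surjective families. A $\tau$-local affine $S$-scheme lies over an affine open of $S$, so it is the spectrum of a ring. Conversely, the spectrum of a ring is affine over the separated scheme $S$. By Proposition~\ref{prop:ring}, then, $P \mapsto \hom_S(P, -)$ is an anti-equivalence from $\tau$-local affine $S$-schemes to $\mathcal{M}$.

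Write $y(X)$ for the sheafification of $\hom_S(-, X)$. The functor $y$ preserves finite limits and makes coverings jointly epimorphic, so $\phi \mapsto \phi \circ y$ takes fibre functors to $\mathcal{M}$. It is fully faithful, because each sheaf $F$ is canonically the colimit of the $y(X)$ over the pairs $(X, s \in F(X))$, and fibre functors preserve colimits.

It now suffices to check that if $P$ is $\tau$-local, then $\phi_P$ is a fibre functor with $\phi_P \circ y = \hom_S(P, -)$. On presheaves, $\phi_P$ is a filtered colimit of evaluations. So it preserves finite limits and small colimits, and it sends $\hom_S(-, X)$ to $\hom_S(P, X)$. The map from a presheaf to its sheafification is locally injective and locally surjective, and $P$ lifts along every covering, so $\phi_P$ turns this map into a bijection. As colimits of sheaves are sheafified colimits of presheaves, both assertions follow.
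\end{proof}

We turn to the topologies in Table~\ref{tabl:local}.

\begin{defi}[{\cite[Def.\ 2.5]{GK15}}] \label{defi:topologies}
The \emph{generating families} $\{U_i \to X\}$ below are finite, possibly empty, and jointly surjective. A family is \emph{completely decomposed} if each point of $X$ has a preimage with the same residue field.
\begin{enumerate}
\item $\Zar$ and $\cl$ are generated by the families of open, resp.\ closed, immersions.
\item $\Et$, $\fin$, and $\proptop$ are generated by the families of \'etale, finite, resp.\ proper morphisms.
\item $\Nis$, $\cdf$, and $\cdp$ are generated by the completely decomposed families of \'etale, finite, resp.\ proper morphisms.
\item For a prime $l$, the topology $\fpsl$ is generated by the single finite flat morphisms of constant degree prime to $l$.
\item With $\langle \sigma, \rho \rangle$ denoting the topology generated by $\sigma$ and $\rho$,
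\begin{align*}
\rh &= \langle \Zar, \cdp \rangle, & \cdh &= \langle \Nis, \rh \rangle, & \ldh &= \langle \cdh, \fpsl \rangle, \\
\eh &= \langle \Et, \rh \rangle, & \qfh &= \langle \Et, \fin \rangle, & \htop &= \langle \Zar, \proptop \rangle.
\end{align*}
\end{enumerate}
\end{defi}

\begin{rema} \label{rema:generators}
The class of families along which every morphism from a given $P$ lifts contains the identities, is stable under base change and composition, and contains any family refined by one of its members. It is thus the class of coverings of a topology, and so locality may be checked on generating families. The same reasoning applies to the class of families refined by a finite $\tau$-covering. So Theorem~\ref{theo:detect} applies to each of the last nine rows of Table~\ref{tabl:local}.
\end{rema}

\begin{table}[ht]
\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
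$\sigma$ & hypothesis & $C$-algebras $D_i$ & conclusion in $R$ \\ \hline
$\Zar$ & none & $C[\frac1a]$, \ $C[\frac1{1-a}]$ & $a$ or $1-a$ is a unit \\
$\Nis$ & $f = a + Tg$, $g(0)$ a unit & $C[\frac1a]$, \ $C[T, \frac1{f'g}]/(f)$ & $a$ is a unit, or $f$ has a root in $aR$ \\
$\Et$ & $\disc f$ a unit & $C[T]/(f)$ & $f$ has a root \\
$\cl$ & $ab = 0$ & $C/(a)$, \ $C/(b)$ & $a = 0$ or $b = 0$ \\
$\cdf$ & $b^n f(a/b) = 0$ & $C/(b)$, \ $C[T]/(f, bT - a)$ & $b = 0$ or $b \mid a$ \\
$\fin$ & none & $C[T]/(f)$ & $f$ has a root \\
$\fpsl$ & $l \nmid n$ & $C[T]/(f)$ & $f$ has a root \\
$\rh$ & none & $C[T]/(aT - b)$, \ $C[T]/(bT - a)$ & $a \mid b$ or $b \mid a$ \\ \hline
\end{tabular}
\end{center}
\caption{Test coverings. The polynomial $f$ is monic of degree $n \geq 1$, and $b^n f(a/b)$ is its homogenisation evaluated at $(a, b)$.}
\label{tabl:tests}
\end{table}

\begin{lemm} \label{lemm:tests}
Let $\Spec C \in \Sch/S$, and let $a, b \in C$ and $f \in C[T]$ satisfy the hypothesis in row $\sigma$ of Table~\ref{tabl:tests}. Then $\{\Spec D_i \to \Spec C\}$ is a $\sigma$-covering, and a generating family if $\sigma \neq \rh$. The conclusion of the row holds in any $C$-algebra $R$ which receives a $C$-homomorphism from some $D_i$.
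\end{lemm}

\begin{proof}
Only three rows need comment. In row $\Nis$ both algebras are \'etale. Over a point where $a$ vanishes, $T = 0$ is a rational point of the second, since $f'(0) = g(0)$ is a unit. A homomorphism from the second algebra to $R$ gives a root $t$ with $g(t)$ a unit, and $t = -a/g(t)$. In row $\cdf$ both algebras are finite, and over a point where $b$ does not vanish, $T = a/b$ is a rational point of the second. In row $\rh$ we have the two standard charts of $\{aT_0 = bT_1\} \subseteq \PP^1_C$. This scheme is proper over $C$, and it is completely decomposed because a linear form in two variables over a field has a non-trivial zero.
\end{proof}

Recall that a local ring is \emph{henselian} if every simple root of the reduction of a monic polynomial lifts to a root, and \emph{strictly henselian} if in addition its residue field is separably closed. Fields count as valuation rings.

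\begin{theo} \label{theo:table}
Let $\tau$ be a topology in Table~\ref{tabl:local}. An affine $S$-scheme $P$ is $\tau$-local if and only if it has the property listed there.
\end{theo}

\begin{proof}
\emph{Necessity.} The empty covering of $\varnothing$ shows that $P \neq \varnothing$. Let $V = \Spec A \subseteq S$ be an affine open whose preimage $P_V = \Spec R$ is non-empty. In the last nine rows of Table~\ref{tabl:local}, $\tau$ is finer than $\Zar$, and we choose $V$ so that $P = P_V$.

Suppose that $P$ is $\sigma$-local and that $a, b, f$ over $R$ satisfy the hypothesis in row $\sigma$ of Table~\ref{tabl:tests}. They already do so over a finitely generated $A$-subalgebra $C \subseteq R$. Some $D_i$ then admits a $C$-homomorphism to $R$. If $P = P_V$ this is the definition of locality. Otherwise we only need $\sigma = \cl, \cdf, \fin$, and it is Lemma~\ref{lemm:open} below. So the conclusion of the row holds in $R$. The rows say the following.
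\begin{itemize}
\item Row $\Zar$ makes $R$ local. Row $\Nis$ then makes it henselian: translate the simple residual root to $0$. Row $\Et$ makes the residue field separably closed, since a separable monic polynomial over it lifts to a monic polynomial with unit discriminant.
\item Row $\cl$ makes $P_V$ integral. Also $P$ is connected, because each $S$-morphism $P \to S \amalg S$ lands in one summand. A connected scheme covered by integral opens is integral.
\item Row $\cdf$ makes the domain $R$ normal, and row $\rh$ makes it a valuation ring.
\item An element algebraic over $\Frac R$ has minimal polynomial in $R[T]$ after multiplication by a suitable non-zero element of $R$. So row $\fin$ makes $\Frac R$ algebraically closed, and row $\fpsl$ makes it $l'$-closed.
\end{itemize}
This gives every entry of Table~\ref{tabl:local}, in view of Definition~\ref{defi:topologies}(5) and the inclusions of topologies $\Zar \subseteq \Nis \subseteq \Et$, $\cl \subseteq \cdf \subseteq \fin \subseteq \htop$, and $\cl \subseteq \rh \subseteq \htop$.

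\emph{Sufficiency.} Over an a.i.c.\ local domain every monic polynomial splits into linear factors, so such a ring is strictly henselian. Valuation rings are local and normal. By Remark~\ref{rema:generators} it is therefore enough to lift a morphism $P \to X$ along a generating $\sigma$-family $\{U_i \to X\}$ in the following cases:
\begin{itemize}
\item $\sigma = \Zar, \Nis, \Et, \cl, \cdf$, or $\fin$, and $P$ is as in Table~\ref{tabl:local};
\item $\sigma = \fpsl$, and $P$ is integral and normal with $l'$-closed function field;
\item $\sigma = \cdp$ (resp.\ $\proptop$), and $P$ is the spectrum of a valuation ring (resp.\ an a.i.c.\ one).
\end{itemize}
Let $\Spec k \to P$ be the closed point if $\sigma = \Zar, \Nis, \Et$, and the generic point otherwise.

First, $\Spec k \to X$ lifts to some $U_i$. This is clear if the family is completely decomposed. For $\Et$ it holds because $k$ is separably closed, and for $\fin$ and $\proptop$ because $k$ is algebraically closed. For $\fpsl$, a finite $k$-algebra of dimension prime to $l$ has a residue field of degree prime to $l$, and this must be $k$.

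Second, the lift extends to a section of $U = U_i \times_X P \to P$. An open subscheme of a local scheme containing the closed point is the whole scheme, and so is a closed subscheme of an integral scheme containing the generic point. This settles $\Zar$ and $\cl$. For $\cdf$, $\fin$, and $\fpsl$, the lift is a homomorphism from a finite $\OO_P$-algebra to the function field, and it takes values in $\OO_P$ by normality. For $\cdp$ and $\proptop$ we use the valuative criterion \cite[II.4.7]{Har}: along a proper morphism, a lift of the generic point of a valuation ring extends over the ring. For $\Nis$ and $\Et$, write $P = \Spec R$. An \'etale $R$-scheme is locally of the form $\Spec R[T, 1/g]/(f)$, with $f$ monic and $f'$ invertible in this ring \cite[Tag 00UE]{Sta}. Our $k$-point is then a simple residual root of $f$ at which $g$ does not vanish. It lifts to a root $t \in R$, and $g(t)$ is a unit.
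\end{proof}

\section{The closed, $\cdf$, and finite topologies} \label{sect:finite}

In this section we supply the step postponed in the proof of Theorem~\ref{theo:table}. It is needed only when $S$ is not affine. As in Lemma~\ref{lemm:Wlocal}, and as in the proof of \cite[Lem.\ 3.2]{GK15}, we complete a family by a member to which $P$ cannot lift.

\begin{lemm} \label{lemm:open}
Let $\sigma = \cl$, $\cdf$, or $\fin$, and let $P$ be a $\sigma$-local affine $S$-scheme. Let $V = \Spec A \subseteq S$ be an affine open with $P_V = \Spec R$ non-empty, let $C \subseteq R$ be a finitely generated $A$-subalgebra, and let $\{\Spec D_i \to \Spec C\}$ be a generating $\sigma$-family. Then some $D_i$ admits a $C$-homomorphism to $R$.
\end{lemm}

\begin{proof}
On a noetherian scheme, finitely many sections of a quasi-coherent module over an open subset are sections of a coherent submodule defined on the whole scheme \cite[9.4.7]{EGAI}. Writing $P = \Spec \mathcal{A}$, we can therefore find a quasi-coherent $\OO_S$-subalgebra $\mathcal{B} \subseteq \mathcal{A}$ of finite type with $C \subseteq \mathcal{B}(V)$. After a base change of the family we may assume that $C = \mathcal{B}(V)$. Put $X = \Spec \mathcal{B}$, so that $X_V = \Spec C$.

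Each $\Spec D_i \to X_V$ is the restriction of a finite morphism $Y_i \to X$. If $\sigma = \cl$, take the scheme-theoretic closure. Otherwise, the integral closure of $\OO_X$ in the direct image of $\OO_{\Spec D_i}$ is a quasi-coherent algebra with sections $D_i$ over $X_V$. By the fact just recalled it has a subalgebra of finite type with the same property. Being integral, this subalgebra is finite, and we let $Y_i$ be its spectrum.

The $Y_i$ and the reduced closed subscheme $X \setminus X_V$ form a generating $\sigma$-family of $X$. Since $P_V \neq \varnothing$, the morphism $P \to X$ does not factor through $X \setminus X_V$. So it lifts to some $Y_i$, and restricting over $V$ gives $D_i \to R$.
\end{proof}

\end{document}
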